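\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\title{An Asymptotic Approximation Scheme for Bin Packing under Arbitrary Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Bin Packing under Arbitrary Matroid Constraints}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In matroid bin packing, items of given sizes must be packed into as few unit bins as possible, and the content of every bin has to be independent in a given matroid. Approximation schemes are known for cardinality constraints and for partition matroids. We give a deterministic asymptotic fully polynomial-time approximation scheme for every matroid, accessed through an independence oracle, and we show that the configuration LP has asymptotic integrality gap one. The proof, like a technique of Fotakis, Matuschke, and Papadigenopoulos from malleable scheduling, combines dual prices, class quotas, and polymatroid intersection. The same rounding yields a randomized approximation scheme for filling identical knapsacks that are each subject to a matroid constraint.
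\end{abstract}

\section{Introduction}

Size is rarely the only thing that decides which items can share a bin. A server runs a limited number of tasks, replicas of a database must be kept on different disks, and a vehicle can only carry goods for which it has suitable compartments. Each of these requirements says that the content of a bin is an independent set of a matroid.

Without such requirements, bin packing is well understood. Fernandez de la Vega and Lueker~\cite{FL} introduced \emph{linear grouping} to obtain an asymptotic polynomial-time approximation scheme (APTAS). Karmarkar and Karp~\cite{KK} gave a fully polynomial scheme (AFPTAS), and Hoberg and Rothvoss~\cite{HR} reduced the additive error to $O(\log \OPT)$. Side constraints can change this picture. Arbitrary pairwise conflicts make the problem as hard as graph coloring, and a second size constraint rules out an APTAS unless $\mathrm{P}=\mathrm{NP}$~\cite{Woe,Ray}.

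Matroid constraints have been treated one class at a time. Cardinality constraints were introduced by Krause, Shen, and Schwetman~\cite{KSS}. For them, Caprara, Kellerer, and Pferschy~\cite{CKP} found an APTAS and Epstein and Levin~\cite{EL} an AFPTAS. The results closest to ours are the APTAS and the AFPTAS of Doron-Arad, Kulik, and Shachnai~\cite{DKS21,DKS23} for partition matroids. For general matroids, splitting an optimal partition into independent sets gives a $3$-approximation. To our knowledge, no approximation scheme was known even for transversal or graphic matroids. The difficulty is that linear grouping replaces items by smaller ones, which may destroy independence. A partition matroid says explicitly which items are interchangeable, but a general matroid does not.

General matroids have received more attention when the number of bins is fixed and their loads are to be balanced~\cite{BY,KKMS,ALRV,BLRT}. In that line of work, an error of one item per bin is a strong guarantee. In bin packing, the same error may double the number of bins.

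In this work we obtain an AFPTAS for all matroids. Our proof shares ingredients with the approach of Fotakis, Matuschke, and Papadigenopoulos~\cite{FMP} to malleable scheduling with $M^\natural$-concave speeds. They use the dual prices of a configuration LP to describe each job by a weighted matroid, group the elements into classes of similar price, and replace the numerical requirement of the job by class quotas. What remains is an intersection of polymatroids. In our setting, dual prices and price classes show that linear grouping survives a matroid constraint, and quotas then turn the configuration LP into a polymatroid intersection with few side constraints. The rounding in~\cite{FMP} loses constant factors, whereas we need to lose only $1+\eps$ and to respect the capacities exactly.

\subsection{Matroid Bin Packing and Main Results}

An instance of \textsc{Matroid Bin Packing} consists of a set $E$ of $n$ \emph{items} with rational \emph{sizes} $s_e\in[0,1]$ and a loopless matroid on $E$, given by an independence oracle. For a vector $v$ and a set $S$ we write $v(S):=\sum_{e\in S}v_e$. A \emph{configuration} is an independent set $S$ with $s(S)\le 1$. The task is to partition $E$ into a minimum number $\OPT$ of configurations, called \emph{bins}.

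\begin{theorem}\label{thm:main}
There are a function $f$ and a deterministic algorithm that, given $\eps>0$ and an instance of \textsc{Matroid Bin Packing}, finds a packing into at most $(1+\eps)\OPT+f(\eps)$ bins. Its running time is polynomial in the input size and in $1/\eps$.
\end{theorem}

The asymptotic ratio is best possible. Running the algorithm for $\eps=1,\frac12,\dots,\frac1n$ gives a packing into $\OPT+o(\OPT)$ bins in polynomial time. \Cref{thm:main} follows from a rounding theorem for the configuration LP (\cref{thm:round}), which also shows that this LP has asymptotic integrality gap one.

\subsection{Matroids, Polytopes and Layers}

We denote the rank function by $r$. The \emph{span} of $S$ is $\spn(S):=\{e: r(S+e)=r(S)\}$, and a \emph{flat} is a set equal to its span. If $S$ is independent, then $S+e$ contains at most one circuit. We use two theorems of Edmonds; see~\cite{Sch}.
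\begin{itemize}
\item A set $V$ is a union of $\kappa$ independent sets if and only if $|F|\le\kappa\, r(F)$ for all $F\subseteq V$. Such sets can be found in polynomial time.
\item A vector in the independence polytopes of two matroids is a convex combination of common independent sets.
\end{itemize}

Let $\kappa>0$, and let $y\ge0$ satisfy $y(F)\le\kappa\, r(F)$ for all $F$. A set is \emph{tight} if equality holds. By standard uncrossing~\cite[Chapter~5]{LRS}, there is a chain $\emptyset=F_0\subset\dots\subset F_m$ of tight sets whose incidence vectors span those of all tight sets. We call the sets $F_j\setminus F_{j-1}$ the \emph{layers} of $y$. An item $e\in F_j\setminus F_{j-1}$ with $y_e>0$ is not in $\spn(F_{j-1})$, since otherwise $F_{j-1}+e$ would violate its constraint. Hence:
\begin{equation}\label{eq:layers}
\text{Items in the support of $y$ from distinct layers form an independent set.}
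\end{equation}
The constraints on $y$ can be separated by submodular function minimization. So the ellipsoid method finds optimal vertices of LPs that contain them in polynomial time~\cite{GLS}.

\medskip\noindent{\bf Example: Bins with Compartments.}
Suppose that every bin has the same set of compartments and that each item fits only some of them. A set of items can share a bin if its total size is at most $1$ and its items can be matched to distinct compartments. The matchable sets form a transversal matroid. If every item fits exactly one compartment, this is a partition matroid. In general, whether one item can replace another depends on the entire content of the bin.

\subsection{Organization of the Paper}
\Cref{sec:lp} introduces the configuration LP and uses dual prices to replace it by an LP with a bounded number of bin types. \Cref{sec:overview} outlines the three steps that round this LP, and \cref{sec:steps} analyzes them. \Cref{sec:knapsack} applies the rounding to multiple knapsacks. The appendix explains how the configuration LP is solved.

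\section{The Configuration LP}\label{sec:lp}

The following relaxation has a variable $x_S$ for each configuration $S$.
\begin{alignat}{3}
\textbf{minimize: } && \sum_{S} x_S & \tag{BP}\label{BP}\\
\textbf{s.t.: } && \sum_{S\ni e} x_S & \ =\ 1 &\quad& \forall e\in E\notag\\
&& x & \ \ge\ 0\notag
\end{alignat}
Its value $\LP$ is at most $\OPT$.

\begin{lemma}\label{lem:solve}
For $\eps\in(0,1)$, a solution to \eqref{BP} of value at most $\LP/(1-\eps)+1$ can be computed in time $f_0(\eps)$ times a polynomial in the input size, for some function $f_0$.
\end{lemma}

We will round slightly more general solutions. Fix a vector $x\ge0$ on the configurations, given by its support, such that
$$d_e:=\sum_{S\ni e}x_S\le1\quad\text{for all } e\in E,\qquad\text{and}\qquad k:=\sum_S x_S>0.$$
Fix an integer $q\ge2$, which determines the accuracy, and set
$$\lambda:=3q^2+1,\quad \Lambda:=\lambda^q,\quad \delta:=\frac1{2q\Lambda},\quad R:=\Lambda+\frac{\Lambda+2}{\delta},\quad G:=\frac{q\Lambda(\Lambda+2)R}{\delta}.$$
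The notation $O(\cdot)$ hides absolute constants. We write $O_q(1)$ for a quantity bounded by $\exp(\Lambda^{O(1)})=\exp(\exp(O(q\log q)))$. A computation is \emph{efficient} if it takes time $O_q(1)$ times a polynomial in the input size.

\medskip\noindent{\bf Groups and Types.}
Order the items by non-increasing size, breaking ties once and for all. The \emph{head} of a configuration consists of its first $\Lambda$ items, or of all its items if there are fewer. The \emph{head mass} of an item $e$ is the sum of $x_S$ over all $S$ whose head contains $e$. It is at most $1$, and the total head mass is at most $\Lambda k$. Hence we can greedily cut the ordered list into at most $G$ consecutive non-empty \emph{groups} $E_1,E_2,\dots$, each of head mass at most $\Lambda k/G+1$. Let $a_g$ be the largest size in $E_g$.

A \emph{type} $p$ consists of a number $K_p\in\{1,\lambda,\dots,\lambda^{q-1}\}$ of \emph{slots} and of bounds $b_{p1},\dots,b_{pK_p}\in\{0,a_1,a_2,\dots\}$ whose sum is at most $1$. Define
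$$c_p:=1-\sum_{t=1}^{K_p}b_{pt}\qquad\text{and}\qquad b_{p0}:=\frac{c_p}{3q^2K_p}.$$
A bin of type $p$ is meant to hold at most one item of size at most $b_{pt}$ in each slot $t\ge1$. The remaining capacity $c_p$ is reserved for a \emph{tail} of items of size at most $b_{p0}$. The number of types is $P\le q(G+1)^\Lambda=O_q(1)$.

The next LP chooses a number $k_p$ of bins of each type. It has a vector $y_{pt}\in\mathbb{R}^E$ for each $t\in\{0,\dots,K_p\}$, where $t=0$ stands for the tail and $y_{pt}(e)$ is fixed to $0$ if $s_e>b_{pt}$.
\begin{alignat}{3}
\textbf{minimize: } && \sum_p k_p & \tag{BP-T}\label{BPT}\\
\textbf{s.t.: } && \sum_p\sum_{t\ge0} y_{pt}(e) & \ =\ d_e &\quad& \forall e\in E\notag\\
&& \sum_{t\ge0} y_{pt}(F) & \ \le\ k_p\, r(F) && \forall p,\ F\subseteq E\label{eq:rank}\\
&& y_{pt}(E) & \ \le\ k_p && \forall p,\ t\ge1\label{eq:slot}\\
&& \sum_{e\in E} s_e\, y_{p0}(e) & \ \le\ \big(1-\tfrac1q\big)c_pk_p && \forall p\label{eq:tail}\\
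&& y & \ \ge\ 0\notag
\end{alignat}

A \emph{fractional bin} of type $p$ is a vector $\sum_t y_{pt}$, where the $y_{pt}\ge0$ satisfy \eqref{eq:rank}--\eqref{eq:tail} for this type with $k_p=1$. The fractional bins of one type form a down-closed polytope. Every single item is a fractional bin of the type with one slot of bound $a_1$. Thus \eqref{BPT} is the feasible problem of covering $d$ by fractional bins of minimum total weight, and its dual is the following.
\begin{alignat}{3}
\textbf{maximize: } && \sum_{e\in E} d_e\mu_e & \tag{BP-D}\label{BPD}\\
\textbf{s.t.: } && \sum_{e\in E} v_e\mu_e & \ \le\ 1 &\quad& \text{for every fractional bin } v\notag\\
&& \mu & \ \ge\ 0\notag
\end{alignat}
Let $\mu$ be an optimal solution. We call $\mu_e$ the \emph{price} of $e$. Our aim is to show that almost all configurations used by $x$ have price at most $1+O(1/q)$. We begin with a crude bound.

\begin{lemma}\label{lem:crude}
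Every item has price at most $1$, and every configuration has price at most $\Lambda+2$.
\end{lemma}
\begin{proof}
Single items are fractional bins, which gives the first claim. The items of a configuration outside its head have size at most $1/\Lambda\le1/(3q^2)$. Scaled by $1-1/q\ge1/2$, they form a fractional bin of the type with one slot of bound $0$. So their total price is at most $2$. \qed
\end{proof}

For $j=1,\dots,1/\delta-1$, define the \emph{price class} $\Pi_j:=\{e: j\delta<\mu_e\le(j+1)\delta\}$. Let $Y_{jg}$ be the set of items of $\Pi_j$ in groups of index greater than $g$. We call group $g$ \emph{bad} if
$$r(Y_{jg})<\min\{R,\ r(Y_{j,g-1})\}\quad\text{for some } j.$$
For fixed $j$, the groups with this property have distinct values $r(Y_{jg})\in\{0,\dots,R-1\}$. Hence at most $R/\delta$ groups are bad.

The next lemma takes the place of linear grouping. Outside the bad groups, an item can be exchanged for a smaller one of almost the same price, at the expense of one cheap item. A related exchange underlies the representative sets of~\cite{DKSb}.

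\begin{lemma}\label{lem:exchange}
If the head of a configuration $S$ avoids the bad groups, then $\mu(S)\le1+O(1/q)$.
\end{lemma}
\begin{proof}
For $h=1,\dots,q$, consider the items of $S$ in positions $\lambda^{h-1}+1,\dots,\lambda^h$. These blocks are disjoint, so one of them, $B$, has price at most $\mu(S)/q$. Let $K:=\lambda^{h-1}$ for this block. Let $Q$ be the set of the at most $K$ items of $S$ before $B$, and let $T$ be the set of items after $B$. If $T\ne\emptyset$, then $|B|=3q^2K$. Therefore
\begin{equation}\label{eq:small}
s(T)\le1-s(Q)\qquad\text{and}\qquad s_e\le\frac{1-s(Q)}{3q^2K}\quad\text{for all } e\in T.
\end{equation}

We modify the independent set $S':=Q\cup T$. Call an item \emph{cheap} if its price is at most $\delta$. First delete the cheap items of $Q$. Then replace the other items of $Q$ one at a time, as follows.

Let $a\in\Pi_j\cap E_g$ be the next one, and let $H$ be the set of items of the current $S'$ that are not cheap. Replacements will not change $|H|$, so $|H|\le R$ by \cref{lem:crude}. Since $g$ is not bad, we have $r(Y_{jg})\ge R$ or $a\in\spn(Y_{jg})$. In contrast, $\spn(H-a)$ has rank less than $R$ and does not contain $a$. In both cases there is an item $e\in Y_{jg}\setminus\spn(H-a)$. This item is not cheap, so $e\notin S'$. Replace $a$ by $e$. If this creates a circuit, then the circuit contains a cheap item, because $H-a+e$ is independent. Delete that item. Finally, reserve for $e$ a slot whose bound is the largest size in the group of $e$. This bound is at most $s_a$, because $e$ lies in a later group than $a$.

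Each item of $Q$ causes a loss of at most $2\delta$ in price. Thus the final set satisfies
$$\mu(S')\ge(1-\tfrac1q)\mu(S)-2K\delta\ge(1-\tfrac1q)\mu(S)-\tfrac1q.$$
Adding empty slots of bound $0$, we obtain a type $p$ with $K$ slots and $c_p\ge1-s(Q)$. By \eqref{eq:small}, the set $S'$ scaled by $1-1/q$ is a fractional bin of this type. Hence $(1-1/q)\mu(S')\le1$, and the claim follows. \qed
\end{proof}

\begin{lemma}\label{lem:value}
The optimal value of \eqref{BPT} is at most $(1+O(1/q))k+O_q(1)$.
\end{lemma}
\begin{proof}
By duality, the value is $\sum_e d_e\mu_e=\sum_S x_S\,\mu(S)$. The configurations whose head meets a bad group have total weight at most $(R/\delta)(\Lambda k/G+1)$. By \cref{lem:crude} and the choice of $G$, they contribute at most $k/q+(\Lambda+2)R/\delta$. The others contribute at most $(1+O(1/q))k$ by \cref{lem:exchange}. \qed
\end{proof}

\section{Overview of the Algorithm}\label{sec:overview}

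In addition to $x$, the algorithm receives profits $w\in\mathbb{Q}^E_{\ge0}$. For bin packing, all profits are $1$. It computes the groups, solves \eqref{BPT}, and rounds the solution in three steps. The prices are needed only in the analysis.

The first step assigns the items to types and slots, but not yet to individual bins. In \cref{sec:step1} we show that the fractional items of a suitable vertex are covered by few independent sets, although there may be many such items. This gives the following result.

\begin{lemma}\label{lem:step1}
Step~1 efficiently computes integers $\kappa_p\ge1$ and pairwise disjoint sets $Z$ and $C_{pt}$, for $0\le t\le K_p$, with the following properties, where $V_p:=\bigcup_t C_{pt}$.
\begin{enumerate}
\item $V_p$ is a union of $\kappa_p$ independent sets.
\item All items of $C_{pt}$ have size at most $b_{pt}$. Moreover, $|C_{pt}|\le\kappa_p$ for $t\ge1$, and $s(C_{p0})\le(1-1/q)c_p\kappa_p$.
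\item $|Z|=O_q(1)$ and $\sum_p\kappa_p\le(1+O(1/q))k+O_q(1)$.
\item $w(Z)+\sum_p w(V_p)\ge\sum_e w_ed_e$.
\end{enumerate}
\end{lemma}

From here on, each type is treated separately. Call a subset of $V_p$ \emph{rainbow} if it is independent and contains at most one item of $C_{pt}$ for every $t\ge1$. The second step fills the slots and ignores the sizes of the tails. We handle matroids of bounded rank in \cref{sec:step2A} and reduce the general case to them in \cref{sec:step2B}.

\begin{lemma}\label{lem:step2}
Step~2 efficiently partitions $V_p$ into $N_p$ rainbow sets, possibly empty, where $\kappa_p\le N_p\le(1+O(1/q))\kappa_p+O_q(1)$.
\end{lemma}

The tails now fit on average. In \cref{sec:step3} we redistribute them so that each one fits.

\begin{lemma}\label{lem:step3}
Step~3 efficiently packs $V_p$ into at most $(1+O(1/q))N_p+1$ bins.
\end{lemma}

We give each item of $Z$ its own bin, sum over the $O_q(1)$ types, and take $q=\Theta(1/\eps)$. This proves our rounding theorem.

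\begin{theorem}\label{thm:round}
For $\eps\in(0,\frac12]$ there is a number $\psi(\eps)\le\exp(\exp(O(\eps^{-1}\log\eps^{-1})))$ with the following property. Let $x\ge0$ be a vector on the configurations that covers each item at most once, and let $w\ge0$. Then at most $(1+\eps)\sum_S x_S+\psi(\eps)$ disjoint configurations of total profit at least $\sum_S x_S\,w(S)$ can be computed in time $\psi(\eps)$ times a polynomial in the input size.
\end{theorem}

For a solution to \eqref{BP} and unit profits, these configurations contain all items. In particular, a suitable choice of $\eps$ shows that
$$\OPT\le\LP+O\Big(\LP\cdot\frac{\log\log\log\LP}{\log\log\LP}\Big)\qquad\text{as }\LP\to\infty.$$

\begin{proof}[of \cref{thm:main}]
Apply \cref{lem:solve,thm:round} with accuracy a small constant times $\eps$. This gives at most $(1+\eps)\OPT+f(\eps)$ bins in time $f(\eps)\ell^{c}$, for some function $f$. Here $\ell\ge n$ is the input size and $c$ is an absolute constant. Run this procedure for $\ell^{c+1}$ steps. If it has not finished, then $n\le\ell<f(\eps)$, and we pack every item in its own bin. \qed
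\end{proof}

\section{Description and Analysis of the Rounding Steps}\label{sec:steps}

\subsection{Step 1: Assigning Items to Types}\label{sec:step1}

Take an optimal solution to \eqref{BPT}, round each $k_p$ up to a positive integer, and keep these numbers fixed. Add a variable $z_e=1-d_e$ for rejecting item $e$. Then $(y,z)$ lies in the polytope defined by nonnegativity, the rank constraints \eqref{eq:rank}, the \emph{item equations}
$$z_e+\sum_p\sum_{t\ge0}y_{pt}(e)=1\qquad\forall e\in E,$$
and the \emph{side constraints} \eqref{eq:slot}, \eqref{eq:tail}, and $\sum_e w_e(1-z_e)\ge\sum_e w_ed_e$. There are $D=O_q(1)$ side constraints. Without them, this is a face of an intersection of two polymatroids, as in~\cite{FMP}. Compute a vertex, and let $X$ be the set of items that have a fractional variable in it.

\begin{lemma}\label{lem:vertex}
$X$ is a union of $2P+2D$ independent sets.
\end{lemma}
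\begin{proof}
Let $\Phi$ be the set of fractional variables. Every item of $X$ has at least two of them, so $|X|\le|\Phi|/2$. For each type $p$, consider the layers of $\sum_t y_{pt}$ with respect to $k_p\,r$. The variables of type $p$ in a layer have an integral sum. So a layer contains either no fractional variable or at least two. Let $\gamma$ be the number of layers of the second kind, over all types.

Since we are at a vertex, the variables in $\Phi$ are determined by the item equations of $X$, the equations of these $\gamma$ layers, and the tight side constraints. Thus $|\Phi|\le|X|+\gamma+D$, which gives $|\Phi|\le2\gamma+2D$. Mark a first and a second fractional variable in each of the $\gamma$ layers. By \eqref{eq:layers}, the items of the first variables of one type form an independent set, and so do the items of the second variables. At most $2D$ variables of $\Phi$ are unmarked, and we cover their items by singletons. \qed
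\end{proof}

\begin{proof}[of \cref{lem:step1}]
Fix the variables of all items outside $X$, drop the rank constraints, and compute a vertex of the remaining polytope. Let $Z$ be the set of items that are still fractional. They have at least $2|Z|$ fractional variables, which are determined by $|Z|+D$ equations. Hence $|Z|\le D$.

Put $C_{pt}:=\{e:y_{pt}(e)=1\}$ and $\kappa_p:=k_p+2P+2D$. The set $V_p\setminus X$ is a union of $k_p$ independent sets by \eqref{eq:rank}, so Property~1 follows from \cref{lem:vertex}. Properties~2 and~4 follow from the side constraints. Property~3 follows from \cref{lem:value}. \qed
\end{proof}

\subsection{Step 2A: Filling the Slots when the Rank is Bounded}\label{sec:step2A}

Fix a type and omit its index. We are given a set $V$ that is a union of $\kappa$ independent sets, and disjoint \emph{classes} $C_1,\dots,C_K\subseteq V$ with $K\le\Lambda$ and $|C_t|\le\kappa$. We call this a \emph{$\kappa$-instance} and restrict the matroid to $V$. Partitioning $V$ into about $\kappa$ rainbow sets is a special case of the problem of covering by common independent sets of two matroids, studied by Aharoni and Berger~\cite{AB}. Set
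$$\eta:=\frac1{q\Lambda},\qquad W:=\frac{4\Lambda}{\eta^2},\qquad \rho:=\frac{W\Lambda}{\eta}.$$
Choose an integer multiple $\kappa_0=\Lambda^{O(1)}$ of $\rho/\eta$ so large that
\begin{equation}\label{eq:kappa0}
\eta\kappa_0\ge2\rho+\Lambda\qquad\text{and}\qquad\big((\rho\kappa_0+1)^\rho+\Lambda\big)\,e^{-\eta^3\kappa_0/(16\rho)}<1.
\end{equation}

We first show that small instances have good partitions. Removing random common independent sets one after another is also the approach of Arndt et al.~\cite{AMPSZ}, who need the number of sets to be at least logarithmic in the number of elements. Bounded rank lets us avoid this assumption.

\begin{lemma}\label{lem:martingale}
A $\kappa_0$-instance of rank at most $\rho$ has a partition into at most $(1+2\eta)\kappa_0$ rainbow sets.
\end{lemma}
\begin{proof}
We consider the following \emph{tests}: each non-empty flat $F$ with capacity $u(F):=r(F)$, and each class $F=C_t$ with capacity $u(F):=1$. Since $|V|\le\rho\kappa_0$, there are at most $(\rho\kappa_0+1)^\rho+\Lambda$ tests. Let $m_0:=(1+\eta)\kappa_0$ and $m_1:=\eta\kappa_0/\rho$. We construct sets $V=U_{m_0}\supseteq U_{m_0-1}\supseteq\cdots$ and put
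$$\xi_m(F):=\frac{|U_m\cap F|}{m\,u(F)}.$$
We stop when $m=m_1$ or when $\xi_m(F)>1$ for some test. If we do not stop, the incidence vector of $U_m$ divided by $m$ lies in the polytope of our matroid and in that of the partition matroid defined by the classes. It is therefore the mean of a random rainbow set $I\subseteq U_m$. Draw $I$ and put $U_{m-1}:=U_m\setminus I$.

For every test,
$$\xi_{m-1}(F)-\xi_m(F)=\frac1{m-1}\Big(\xi_m(F)-\frac{|I\cap F|}{u(F)}\Big).$$
Given $U_m$, this has mean zero and absolute value at most $1/(m-1)$. Initially $\xi_{m_0}(F)\le1/(1+\eta)\le1-\eta/2$. Since $\sum_{j\ge m_1}j^{-2}\le2/m_1$, Azuma's inequality for the stopped martingale shows that the final value exceeds $1$ with probability at most $e^{-\eta^2m_1/16}$.

By \eqref{eq:kappa0}, some outcome reaches $m=m_1$ with all values at most $1$. The test $F=V$ then gives $|U_{m_1}|\le\rho m_1=\eta\kappa_0$. The sets drawn and the singletons of $U_{m_1}$ form the desired partition. \qed
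\end{proof}

\begin{lemma}\label{lem:lowrank}
A $\kappa$-instance of rank at most $\rho$ can be efficiently partitioned into at most $(1+3\eta)\kappa+O_q(1)$ rainbow sets.
\end{lemma}
\begin{proof}
A $\kappa_0$-instance has at most $\rho\kappa_0$ items, so exhaustive search finds the partition of \cref{lem:martingale} efficiently. This covers the case $\kappa\le\kappa_0$. For $\kappa>\kappa_0$, consider the vectors $v\in[0,1]^V$ with
\begin{alignat*}{3}
v(F)&\le\kappa_0\,r(F), &\qquad |F|-v(F)&\le(\kappa-\kappa_0)\,r(F) &\qquad&\forall F\subseteq V,\\
v(C_t)&\le\kappa_0, & |C_t|-v(C_t)&\le\kappa-\kappa_0 &&\forall t.
\end{alignat*}
The constant vector $\kappa_0/\kappa$ is feasible. Compute a vertex $v$. By \eqref{eq:layers}, at most $\rho$ layers of $v$ and at most $\rho$ layers of $1-v$ contain a fractional item. The class constraints contribute at most $K$ independent equations. So at most $2\rho+K\le\eta\kappa_0$ items are fractional, and we make them singletons.

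The items with $v_e=1$ form a $\kappa_0$-instance, which we solve. The items with $v_e=0$ form a $(\kappa-\kappa_0)$-instance, with which we continue. There are $\lceil\kappa/\kappa_0\rceil$ rounds, and each creates at most $(1+3\eta)\kappa_0$ sets. \qed
\end{proof}

\subsection{Step 2B: Filling the Slots for Arbitrary Rank}\label{sec:step2B}

Let $C:=C_1\cup\dots\cup C_K$ and $\kappa_1:=\lceil(1+\eta)\kappa\rceil\le2\kappa$. By submodular minimization, compute a set $F\subseteq V$ that maximizes
$$|F|+W|F\cap C|-\kappa_1\,r(F).$$
Let $r'$ and $\spn'$ denote rank and span in the matroid on $V\setminus F$ obtained by contracting $F$. The next lemma says that $F$ has bounded rank and that the items of $C$ are thinly spread outside $F$.

\begin{lemma}\label{lem:contract}
We have $r(F)\le\rho$, and $|Y|+W|Y\cap C|\le\kappa_1\,r'(Y)$ for all $Y\subseteq V\setminus F$.
\end{lemma}
\begin{proof}
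Comparing $F$ with $\emptyset$ gives $\kappa_1r(F)\le|F|+W|C|\le\kappa\,r(F)+W\Lambda\kappa$. Hence $r(F)\le W\Lambda/\eta=\rho$. The second claim follows by comparing $F$ with $F\cup Y$. \qed
\end{proof}

\begin{proof}[of \cref{lem:step2}]
Partition $F$ into rainbow sets $J_1,\dots,J_N$ by \cref{lem:lowrank}, adding empty sets if necessary so that $N\ge\kappa_1$. By \cref{lem:contract}, we can partition $V\setminus(F\cup C)$ into sets $O_1,\dots,O_N$ that are independent in the contraction. Then every $J_i\cup O_i$ is rainbow. It remains to place the items of $C\setminus F$. We insert them into the sets $O_i$ and move displaced items to $h:=\lceil\eta\kappa\rceil$ \emph{spare sets}, which are initially empty. All these sets will remain independent in the contraction.

Fix a class $C_t$, and suppose that more than $\eta\kappa$ items of $C_t\setminus F$ are unplaced. Since $|C_t|\le\kappa\le N$, some set $J_i\cup O_i$ contains no item of $C_t$. Each insertion will displace at most one item. So the spare sets hold at most $\Lambda\kappa$ items in total, and the smallest one, $A$, has at most $\Lambda/\eta$. The set
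$$U:=\spn'\big((O_i\cap C)\cup A\big)$$
thus satisfies $r'(U)\le2\Lambda/\eta$. \Cref{lem:contract} gives $|U\cap C|\le2\kappa_1\Lambda/(\eta W)\le\eta\kappa$.

Hence there is an unplaced item $e\in C_t\setminus(F\cup U)$. Add it to $O_i$. If this creates a circuit in the contraction, the circuit contains an item $e'\ne e$ outside $U$, since otherwise $e\in U$. Then $e'\notin C$, and $A+e'$ is independent in the contraction. Move $e'$ to $A$.

At the end, at most $\eta\kappa$ items of each class are unplaced, and we make them singletons. The spare sets avoid $C$ and are therefore rainbow. The total number of sets is at most $N+h+\Lambda\eta\kappa\le(1+O(1/q))\kappa+O_q(1)$. \qed
\end{proof}

\subsection{Step 3: Balancing the Tails}\label{sec:step3}

We continue with a fixed type, whose tail items form the set $C_0$. Write $\sigma:=b_0=c/(3q^2K)$, $\beta:=(1-1/q)c$, and $N:=N_p$. Split the $i$th rainbow set of \cref{lem:step2} into its tail $T_i\subseteq C_0$ and the rest $L_i$. Then
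$$|L_i|\le K,\qquad s(L_i)\le1-c,\qquad \sum_{i=1}^N s(T_i)\le\beta N.$$
We first balance the tails without regard to the sets $L_i$, leaving out a few items. The exchange path used here is in the spirit of the patching step of Berger et al.~\cite{BBGS}.

\begin{lemma}\label{lem:balance}
In polynomial time one can find disjoint independent sets $A_1,\dots,A_N\subseteq C_0$ with $s(A_i)\le\beta+\sigma$ that contain all but at most $N$ items of $C_0$.
\end{lemma}
\begin{proof}
Start with the sets $T_i$ and call all of them \emph{active}. We maintain that the active sets have average size at most $\beta$. If some active set $A$ has $s(A)>\beta$, then some active set $B$ has $s(B)<\beta$. Put $A':=A$ and $B':=B$, and repeat the following move, which keeps at most one item \emph{loose}.
\begin{itemize}
\item If no item is loose, remove an item of $A\cap A'$ from $A'$ and make it loose.
\item If the loose item belongs to $A$, add it to $B'$. If a circuit arises, it contains an item of $B$, because $A$ is independent. Remove that item and make it loose.
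\item If the loose item belongs to $B$, add it to $A'$. If a circuit arises, remove from it an item of $A$ and make it loose.
\end{itemize}
Every item changes sides at most once, and the process can only end with $A\subseteq B'$. A move increases $s(B')$ by at most $\sigma$. So when $s(B')\ge\beta$ holds for the first time, we have $s(B')\le\beta+\sigma$. Stop there and leave out the loose item, if there is one. Replace $A$ and $B$ by $A'$ and $B'$, and declare $B'$ inactive. The average of the active sets remains at most $\beta$, and there are at most $N$ rounds. \qed
\end{proof}

The items left out could all be parallel, in which case each would need its own bin. We prevent this by sending such items back to their original tails.

\begin{proof}[of \cref{lem:step3}]
Take the sets of \cref{lem:balance}. Remove at most $K$ items from each $A_i$ so that $L_i\cup A_i$ is independent. In total, at most $(K+1)N$ items of $C_0$ are now \emph{missing}. Open $h:=\lceil N/q\rceil$ empty spare sets. While there is a missing item $e$, do the following.
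\begin{itemize}
\item If $e$ can be added to a spare set without violating independence, add it there.
\item Otherwise, \emph{return} $e$ by adding it to the set $A_i$ for which $e\in T_i$. If $L_i\cup A_i$ now contains a circuit, this circuit has an item in $A_i\setminus T_i$, because $L_i\cup T_i$ is independent. Remove that item, which becomes missing.
\end{itemize}
A returned item is never removed again, so the process terminates. The number of missing and spare items never increases. Hence the smallest spare set finally has at most $(K+1)N/h\le(K+1)q$ items.

When an item is returned, it lies in the span of every spare set, and the spare sets only grow. So all returned items lie in a flat of rank at most $(K+1)q$. The items returned to $A_i$ belong to the independent set $T_i$, and thus there are at most $(K+1)q$ of them. In the end,
$$s(A_i)\le\beta+\sigma+(K+1)q\,\sigma\le\beta+3qK\sigma=c,$$
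and $L_i\cup A_i$ is a configuration.

An independent set $A$ can be split into at most $1+2s(A)$ configurations: start with singletons, and merge two parts as long as their union has size at most $1$. The spare sets have total size at most $(K+1)N\sigma\le N/q^2$. They therefore need at most $h+2N/q^2$ further bins. \qed
\end{proof}

\section{Matroid Bin Packing and Multiple Knapsacks}\label{sec:knapsack}

In \textsc{Matroid Multiple Knapsack}, the items also have profits $w_e\ge0$, and we seek $m$ disjoint configurations of maximum total profit. Approximation schemes are known without the matroid~\cite{CK} and for cardinality constraints~\cite{DKSc}. For arbitrary matroids, the framework of Fleischer et al.~\cite{FGMS} for separable assignment problems gives the ratio $1-1/e-\eps$. \Cref{thm:round} removes this constant loss.

\begin{theorem}\label{thm:knapsack}
For every fixed $\eps>0$ there is a randomized polynomial-time $(1-\eps)$-approximation algorithm for \textsc{Matroid Multiple Knapsack}.
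\end{theorem}
\begin{proof}
We may assume that $m\le n$ and $\eps\le1/2$, and it suffices to reach the ratio $1-O(\eps)$.

Suppose first that $m\ge\psi(\eps)/\eps$. Consider the LP that maximizes $\sum_S x_S\,w(S)$ over $x\ge0$, subject to $\sum_S x_S\le m$ and $\sum_{S\ni e}x_S\le1$ for all $e$. Fleischer et al.~\cite{FGMS} show that an $\alpha$-approximation for the single-bin problem gives an $(\alpha-\eps)$-approximate solution to this LP in polynomial time. The single-bin problem has an approximation scheme~\cite{DKSb}, so we obtain a $(1-2\eps)$-approximate solution $x$. \Cref{thm:round} turns $x$ into at most $(1+2\eps)m$ disjoint configurations without loss of profit. The $m$ most profitable ones retain at least a $1/(1+2\eps)$ fraction of it.

Otherwise $m$ is bounded by a constant. On the ground set $E\times\{1,\dots,m\}$, a solution is a common independent set of two matroids that satisfies $m$ budget constraints. One matroid is the direct sum of $m$ copies of the given one, and the other allows each item to be used once. Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} give a randomized polynomial-time approximation scheme for maximum-weight matroid intersection with any fixed number of non-negative linear budget constraints. This completes the proof. \qed
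\end{proof}

\section{Conclusion}

We have shown that a matroid constraint on the bins does not change the asymptotic approximability of bin packing. Two ingredients may be useful elsewhere. The exchange within price classes in \cref{lem:exchange} makes linear grouping available without an explicit description of the matroid. The repair in \cref{sec:step3} turns a bounded number of missing items per bin into a small fraction of additional bins.

The additive term of our rounding theorem is doubly exponential in $\eps^{-1}\log\eps^{-1}$, and we do not know whether $\OPT+\OPT^{1-\Omega(1)}$ bins can be achieved in polynomial time. A second question comes from the setting of~\cite{FMP}. A load that equals $s(S)$ on independent sets and is infinite elsewhere is $M^\natural$-convex~\cite{Mur}. It would be interesting to know whether an approximation scheme exists for every monotone $M^\natural$-convex load function.

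\appendix
\section{Appendix to \cref{sec:lp}: Proof of \cref{lem:solve}}

We use the following theorem of Doron-Arad, Kulik, and Shachnai~\cite{DKSb}. Given a matroid by an independence oracle, non-negative sizes and prices, and $\eps>0$, a deterministic algorithm finds a configuration whose price is at least $1-\eps$ times the maximum. Its running time is a function of $\eps$ times a polynomial in the input size. The rest is the usual approximate separation argument; see~\cite{KK,GLS}.

\begin{proof}[of \cref{lem:solve}]
Subsets of configurations are configurations, so we may replace the equations of \eqref{BP} by covering inequalities. The dual then maximizes $\pi(E)$ over $\pi\ge0$, subject to $\pi(S)\le1$ for all configurations $S$.

For an integer $\tau$, run the ellipsoid method on the dual constraints together with $\pi(E)\ge\tau$. Check this inequality and $0\le\pi\le1$ directly, and then call the algorithm above. If it returns a configuration of price greater than $1$, use that configuration as a cut. Otherwise $(1-\eps)\pi$ is dual feasible, so $\LP\ge(1-\eps)\tau$, and we \emph{accept} $\tau$. If the ellipsoid method reports infeasibility, we \emph{reject} $\tau$. In that case, the primal restricted to the singletons and the generated configurations has value less than $\tau$.

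The value $0$ is accepted and $n+1$ is rejected. So we can find an accepted $\tau$ for which $\tau+1$ is rejected. Solving the corresponding restricted primal gives a solution of value less than $\tau+1\le\LP/(1-\eps)+1$. Finally, remove each over-covered item from configurations in the support until it is covered exactly once. This splits at most one configuration per item and does not increase the value. \qed
\end{proof}

\end{document}
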